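\documentclass[runningheads]{llncs}

\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath}
\usepackage{times}
\usepackage{tikz}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\df}{\textbf}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\newcommand{\MLCM}{\textsc{MLCM}}
\newcommand{\MLCMP}{\mbox{\textsc{MLCM-P}}}
\newcommand{\MLCMT}{\mbox{\textsc{MLCM-T}}}
\newcommand{\LCM}{\textsc{LCM}}
\newcommand{\NC}{\textsc{Nested Cutting}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Few Crossings in Metro Maps and Layered Drawings:\\
Parameterized Hardness and Algorithms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Few Crossings in Metro Maps and Layered Drawings}
\institute{}
\maketitle

\begin{abstract}
  The crossing number and many of its variants are fixed-parameter tractable
  with respect to the number $k$ of crossings. We ask whether this remains true
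  when the drawing has to follow prescribed routes. This is the situation in
  \emph{metro-line crossing minimization} (MLCM), where lines follow the tracks
  of a network, and in \emph{layered crossing minimization}, the central step
  of the Sugiyama framework, where every vertex has a given layer.

  We have three main results.
  (i)~MLCM is W[1]-hard, even on caterpillars, if lines may turn back.
  (ii)~Layered crossing minimization is W[1]-hard with respect to $k$. In fact,
  it is W[1]-hard to distinguish $n$-vertex graphs that can be drawn with $k$
  crossings from those that need more than $k\,n^{1-\eps}$.
  (iii)~For lines that are simple paths, MLCM is fixed-parameter tractable on
  all trees. On general networks it is fixed-parameter tractable with respect
  to $k$ plus the number of lines per edge.
\end{abstract}

\section{Introduction}
The lines of a metro map run side by side along common tracks. Their routes are
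given, and the designer can only choose their order on each track. The
\emph{metro-line crossing minimization} problem (\MLCM{}) asks for orders that
cause few crossings. Fink and Pupyrev~\cite{fp13} proved that the problem is
NP-hard. A readable map, however, has few crossings. It is therefore natural to
ask for an algorithm that finds a layout with at most $k$ crossings in time
$f(k)\cdot\poly$, where $\poly$ stands for a polynomial in the input size.

The same question arises for hierarchical drawings. In the framework of Sugiyama
et~al.~\cite{stt81}, vertices are first assigned to layers, and each layer is
then ordered so as to minimize crossings. One may view the layers as the
stations of a single track, along which a whole graph is routed. We use this
view to show that, unless $\mathrm{FPT}=\mathrm{W[1]}$, the ordering step has no
fixed-parameter algorithm, not even a very rough approximate one. The difficulty
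is caused by lines that change direction. For lines that are simple paths we
obtain algorithms.

\paragraph{Problem Definitions.}
An instance consists of an embedded graph $G=(V,E)$, the \df{network}, and a set
$L$ of simple paths in $G$, the \df{lines}. Vertices are \df{stations}, and the
ends of a line are its \df{terminals}. For $K\subseteq L$ we write $K_e$ for the
set of lines of $K$ that use the edge $e$. The \df{multiplicity} is
$\mu=\max_e|L_e|$.

Every edge has two \df{ports}, one at each of its stations. A \df{layout} orders
$L_e$ at both ports of every edge $e$. Given a direction of travel on $e$, we
read these orders from left to right. The embedding also orders, from left to
right, the edges on which one can leave the station at the end of $e$. Two lines
of $L_e$ that both continue beyond this station must obey the \df{station rule}:
if they leave on the same edge, they keep their order; if they \df{split}, they
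arrive in the order of the edges on which they leave. A \df{crossing} is a pair
of lines that is ordered differently at the two ports of an edge. This is the
model of~\cite{fp13}. Crossings inside a station are forbidden unless they
involve four different ports, in which case they occur in every layout and are
not counted.

Two lines have an \df{unavoidable crossing} if they split at both ends of a
common subpath and the two splits demand opposite orders. As in~\cite{fp13}, we
assume that the common edges of two simple lines form a single path. The
assumption is used only in Section~\ref{sec:fpt}, and it always holds on trees.

\paragraph{Problem variants.}
We state all problems as decision problems with parameter $k$.

\begin{problem}[\df{\MLCM{}}]
Given $(G,L)$ and $k$, is there a layout with at most $k$ crossings?
\end{problem}

In the variant \MLCMP{}~\cite{bkps07}, terminating lines must be outermost at
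their ports. Real lines are often not simple paths; for example, a train may
reverse at a station and leave on the track on which it came. We call this a
\df{turnback}. To model it, we let lines be walks. Each traversal of an edge has
its own position at both ports, and consecutive traversals are joined inside the
station. Crossings inside stations are treated as above, and crossings of a line
with itself are counted.

\begin{problem}[\df{\MLCMT{}}]
Given a network $G$, a set $L$ of walks, and $k$, is there a layout with at most
$k$ crossings?
\end{problem}

A \df{layered graph} is a graph together with an integer, the \df{layer}, for
each vertex, such that every edge joins consecutive layers. A \df{layered
drawing} puts the vertices of layer $i$ at distinct points of the line $y=i$ and
draws the edges as straight segments.

\begin{problem}[\df{\LCM{}}]
Given a layered graph and $k$, is there a layered drawing with at most $k$
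crossings?
\end{problem}

\paragraph{Previous Work.}
\MLCM{} goes back to Benkert et~al.~\cite{bnuw06}. It can be solved in
polynomial time if all terminals are leaves~\cite{n09,pnbh11}. Fink and
Pupyrev~\cite{fp13} showed that it is NP-hard on caterpillars, that an instance
without unavoidable crossings has a crossing-free layout, and that \MLCMP{} is
fixed-parameter tractable in $k$. With respect to $\mu$, fixed-parameter
algorithms are known for paths and caterpillars~\cite{fp13,otu13}. Among the
directions raised in~\cite{fp13} are further fixed-parameter algorithms, lines
that are not simple paths, and the insertion of several lines into a layout.

Fulek and T\'oth~\cite{ft18} studied the closely related problem of perturbing a
degenerate drawing so that it has few crossings. They solved it for a closed
curve without turnbacks (there called spurs) and proved NP-hardness for paths
with turnbacks. Their reduction is the closest predecessor of ours. Its number
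of crossings grows with the size of the input formula.

\LCM{} is NP-hard already for two layers~\cite{gj83}. Dujmovi\'c
et~al.~\cite{d08} showed that it is fixed-parameter tractable in $k+h$, where
$h$ is the number of layers. Fomin et~al.~\cite{fgisz25} studied subexponential
algorithms and kernels for fixed $h$. The case $k=0$ is level planarity, which
can be tested in linear time~\cite{jlm98}. Hence \LCM{} can be solved in time
$n^{O(k)}$ for any number of layers: guess the crossings and their vertical
order, turn them into vertices on new layers, and test level planarity. (The
NP-hardness for $k=0$ that is quoted in~\cite{fgisz25} from~\cite{hr92} concerns
the problem in which the layers are not given.) As far as we know, it has been
open whether $k$ alone suffices as a parameter. It does suffice for the ordinary
crossing number~\cite{g04} and for many topological variants~\cite{ch25}.

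\begin{table}[t]
  \centering
  \begin{tabular}{|l|l|l|l|}
    \hline
    problem & instances & result & reference\\
    \hline\hline
    \MLCMT{} & caterpillar & W[1]-hard in $k+|L|$ & Thm.~\ref{thm:turn}\\
    \hline
    \LCM{} & $h$ layers & FPT in $k+h$ & \cite{d08}\\
    \LCM{} & general & W[1]-hard in $k$, even with gap $n^{1-\eps}$ &
      Thm.~\ref{thm:layer}\\
    \hline
    \MLCMP{} & general & FPT in $k$ & \cite{fp13}\\
    \hline
    \MLCM{} & caterpillar & NP-hard & \cite{fp13}\\
    \MLCM{} & general & polynomial for $k=0$ & \cite{fp13}\\
    \MLCM{} & general & $2^{O(k^2)}\mu^k\cdot\poly$ time & Thm.~\ref{thm:fpt}\\
    \MLCM{} & tree, or unimodal lines & $2^{O(k^3)}\cdot\poly$ time &
      Thm.~\ref{thm:fpt}\\
    \hline
  \end{tabular}
  \smallskip
  \caption{Known and new results for at most $k$ crossings.}
  \label{table:res}
\end{table}

\paragraph{Our Results.}
Table~\ref{table:res} gives an overview. We first prove that \MLCMT{} is
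W[1]-hard on caterpillars, even if all terminals are leaves
(Section~\ref{sec:turn}). The reduction stores a table in a zigzagging line, and
a few crossings select one of its entries.

We then make the construction robust against additional crossings and obtain our
main result: \LCM{} is W[1]-hard in $k$, and so is approximating it within a
factor of $n^{1-\eps}$ (Section~\ref{sec:layer}). Thus the number of layers
cannot be dropped from the theorem of Dujmovi\'c et~al. The result carries over
to storyline visualizations.

Finally, we turn to simple lines (Section~\ref{sec:mlcm}). We show that lines
without unavoidable crossings can be inserted into a layout together, at no
cost, whenever each of them can be inserted alone at no cost. This yields a
fixed-parameter algorithm for a class of instances that contains all trees, and
hence the NP-hard instances of~\cite{fp13}. For general networks our algorithm
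is polynomial for every fixed $k$ and fixed-parameter tractable in $k+\mu$. We
do not settle whether $k$ alone suffices there.

\section{The \MLCMT{} Problem}
\label{sec:turn}
We introduce a hard problem on sequences, translate it into a system of curves,
and then route the curves along a caterpillar.

\subsection{Cutting Sequences}

\begin{problem}[\df{\NC{}}]
We are given $s\ge2$ sequences $S_1,\dots,S_s$ of positive integers in unary.
Let $M$ be the length of $S_s$. Can each sequence be cut into $M$ nonempty
contiguous parts so that, for every $j$, the maximum of the $j$-th part of $S_r$
is nondecreasing in~$r$?
\end{problem}

\begin{lemma}
\label{lem:cutting}
\NC{} is NP-hard, and W[1]-hard with respect to $s+M$.
\end{lemma}
\begin{proof}
We reduce from \textsc{Multicolored Clique}: given a graph with $p$ color
classes, each numbered $1,\dots,\nu$, is there a clique with one vertex of each
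color? This problem is NP-hard, and W[1]-hard with respect to $p$~\cite{fhrv09}.

For $1\le j\le 2p$ and $1\le v\le\nu$ let $\langle j,v\rangle=(j-1)\nu+v$. The
numbers $\langle j,1\rangle,\dots,\langle j,\nu\rangle$ form \df{band} $j$. Let
$\omega=2p\nu+1$. Color $c$ owns the bands $2c-1$ and $2c$, and its vertex $v$
has the two \df{codes} $\langle 2c-1,v\rangle$ and $\langle 2c,\nu+1-v\rangle$.
The \df{block} of an edge between colors $c$ and $c'$ is the increasing sequence
that consists of the four codes of its endpoints and of all numbers in the bands
of the other colors.

Let $s=\binom p2+2$ and $M=2p+2$. The first and the last sequence are
\[
  S_1=(\omega,\langle1,1\rangle,\dots,\langle2p,1\rangle,\omega),\qquad
  S_s=(\omega,\langle1,\nu\rangle,\dots,\langle2p,\nu\rangle,\omega).
\]
Each of $S_2,\dots,S_{s-1}$ belongs to one pair of colors. It lists the blocks
of all edges between these colors, with an entry $\omega$ at the beginning, at
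the end, and between any two blocks. We number the parts $0,\dots,2p+1$.

Suppose there is a clique. Let $y_j$ be the code of a clique vertex in band $j$,
and let $y_0=0$. For $1<r<s$, the block of the clique edge in $S_r$ contains
$y_1,\dots,y_{2p}$. Let part $0$ be everything before this block. For
$1\le j\le2p$, let part $j$ consist of the entries of the block in
$(y_{j-1},y_j]$. The rest forms the last part. The maxima are
$\omega,y_1,\dots,y_{2p},\omega$. Cutting $S_1$ and $S_s$ into single entries
completes a solution.

Conversely, consider a solution. All parts of $S_1$ and $S_s$ are single
entries. Hence, for $1\le j\le 2p$, the maximum of part $j$ of every sequence
lies in band $j$. For $1<r<s$, the parts $1,\dots,2p$ of $S_r$ therefore contain
no $\omega$ and lie in a single block. We select the edge of this block. Suppose
that the edges selected in $S_r$ and $S_{r'}$, with $r<r'$, have endpoints $v$
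and $v'$ of the same color $c$. Each of the two blocks has only one entry in
each band of $c$. Thus part $2c-1$ gives $v\le v'$, and part $2c$ gives
$\nu+1-v\le\nu+1-v'$. So $v=v'$, and the selected edges form a clique.
\end{proof}

\subsection{A System of Curves}
\label{sec:curves}
Fix an instance of \NC{} with $M\ge2$. An entry $a$ of $S_r$ gets the \df{peak
level} $(a+1)s+r$. All peak levels exceed $s+2$, and those of different
sequences are different. Moreover,
\begin{equation}
\label{eq:levels}
  \text{for } r<r':\qquad (a+1)s+r<(a'+1)s+r' \iff a\le a'.
\end{equation}
Let $H$ be the largest peak level plus one. We place the following curves in a
box that extends from level $y=0$ to level $y=H$; see Fig.~\ref{fig:curves}.
\begin{itemize}
\item For each $r$, the \df{zigzag} $z_r$ starts on the left side at level $r$.
  For each entry of $S_r$ in turn, it ascends to the peak level of the entry and
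  descends to level $r$. It ends on the right side.
\item There are $M$ \df{posts} (P), which ascend from the bottom to level $s+2$.
\item There are $2(M-1)$ \df{pendants} (Q), which descend from the top to level
  $s+1$.
\item There are $3(M-1)$ \df{dividers} (D), which ascend from the bottom to the
  top.
\end{itemize}
We list the curves of the last three kinds according to the word
$\mathrm{P}(\mathrm{DQDQDP})^{M-1}$. Those that meet the bottom do so in this
order from left to right, and so do those that meet the top. We set
\[
  k=3s(M-1).
\]

In a \df{drawing} of the system, every ascent and descent is a $y$-monotone
curve. We allow turning points, the ends of zigzags, and the tips of posts and
pendants to deviate from their levels by at most $1/3$. A drawing is \df{clean}
if no zigzag meets itself and every intersection is between a divider and a
zigzag or between two dividers.

\begin{figure}[t]
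\centering
\begin{tikzpicture}[x=0.48cm,y=0.42cm]
  \draw (0,0) rectangle (19,9);
  \draw[dotted] (0,3.5)--(19,3.5) node[right]{\scriptsize $s+\frac32$};
  \foreach \x in {9,11,13} {\draw[dashed] (\x,0) node[below]{\scriptsize D}--(\x,9);}
  \foreach \x in {10,12} {\draw[line width=1.6pt] (\x,9) node[above]{\scriptsize Q}--(\x,3);}
  \foreach \x in {6,16} {\draw[line width=1.6pt] (\x,0) node[below]{\scriptsize P}--(\x,4);}
  \draw[blue,thick] (0,1) node[left]{$z_1$}--(2,1.4)--(2,4.6)--(3,5)--(4,4.6)
    --(4,1.4)--(5,1)--(5,6.6)--(6,7)--(7,6.6)--(7,1.6)--(15,1)--(15,4.6)
    --(16,5)--(17,4.6)--(17,1.4)--(19,1);
  \draw[red,thick] (0,2) node[left]{$z_2$}--(1,2.4)--(1,7.6)--(4.5,8)--(8,7.6)
    --(8,2.6)--(14,2)--(14,5.6)--(16,6)--(18,5.6)--(18,2.4)--(19,2);
\end{tikzpicture}
\caption{The curves for $S_1=(1,2,1)$ and $S_2=(2,1)$. The drawing corresponds
to the cuts $(1,2\mid1)$ and $(2\mid1)$.}
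\label{fig:curves}
\end{figure}

\begin{lemma}
\label{lem:complete}
If the sequences have a solution, then there is a drawing with exact levels in
which every zigzag crosses every divider once and there are no other
intersections. All crossings of $z_r$ lie on descents. For each descent, they
can be confined to any prescribed subinterval of the levels $(r,r+1)$.
\end{lemma}
\begin{proof}
In each part choose a largest entry, its \emph{leader}. For $r<s$, let the
parent of every entry in the $j$-th part of $S_r$ be the leader of the $j$-th
part of $S_{r+1}$. This defines $M$ ordered trees. Above level $s+1$, draw each
entry as an arch that reaches its peak level, with the arches of its children
side by side underneath. This is possible by~\eqref{eq:levels}. Place the trees
from left to right. Then the arches of each sequence appear in their proper
order. Draw the $j$-th post as a vertical segment that ends under an arch of
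$S_1$ in the $j$-th tree. Draw the curves DQDQD as vertical segments between
consecutive trees.

Now extend the legs of the arches of $S_r$ vertically downwards. Within its
prescribed interval, each right leg moves to the right until it is next to the
following left leg. The two legs then meet at level $r$. The first and the last
leg are bent to the sides of the box between the levels $r$ and $r+1$. Between
these levels, the only other curves are the dividers, the posts, and the legs of
$z_1,\dots,z_{r-1}$. The posts and these legs lie under arches of $S_r$, whereas
$z_r$ moves sideways only outside its arches. Hence $z_r$ crosses only the
dividers, each of them once.
\end{proof}

\begin{lemma}
\label{lem:sound}
The sequences have a solution if there is a clean drawing with one of the
following properties.
\begin{enumerate}[label=(\alph*)]
\item Every zigzag meets every divider only once.
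\item The successive ascents of every zigzag meet the line $y=s+\frac32$ from
  left to right.
\end{enumerate}
\end{lemma}
\begin{proof}
The pendants cut the part of the box above $y=s+\frac32$ into $2M-1$ regions,
the \emph{bays}, which we number from left to right. Above this line, $z_r$
consists of one arch for each entry of $S_r$, and each arch lies in one bay.

Disjoint monotone curves have the same order on all common levels. In our list,
a post and a neighboring pendant are separated by a divider, which meets neither
of them. Therefore the tip of the $j$-th post lies in bay $2j-1$.

Every point of a bay can be joined to the top of the box by an ascending path
inside the bay. Each zigzag separates the posts from the top, and $z_{r+1}$
separates $z_r$ from the top. This has two consequences:
\begin{enumerate}[label=(\roman*)]
\item every zigzag has an arch in every odd bay;
\item if $z_r$ has an arch in some bay and $r<s$, then $z_{r+1}$ has a higher
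  arch in that bay.
\end{enumerate}
The zigzag $z_s$ has only $M$ arches, so by~(i) it has none in an even bay.
By~(ii), no zigzag has an arch in an even bay.

Let the $j$-th part of $S_r$ consist of the entries whose arches lie in bay
$2j-1$. The parts are nonempty by~(i). Their maxima are nondecreasing in $r$
by~(ii) and~\eqref{eq:levels}. It remains to see that $z_r$ visits the odd bays
from left to right. This is immediate in case~(b). In case~(a) it holds because
consecutive odd bays are separated by a divider, which $z_r$ crosses only once.
\end{proof}

\subsection{W[1]-Hardness}

\begin{theorem}
\label{thm:turn}
\MLCMT{} is W[1]-hard with respect to $k+|L|$, even if the network is a
caterpillar and all terminals are leaves.
\end{theorem}
\begin{proof}
Take a vertical spine with one station for each integer level from $-5M$ to
$H+5M$. For $1\le r\le s$, station $r$ gets a left and a right leaf. The zigzag
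$z_r$ becomes a walk between these leaves. The $i$-th curve that meets the
bottom of the box is extended to station $-i$ and ends in a new leaf to the left
of that station. In the same way, the $i$-th curve that meets the top ends in a
leaf to the left of station $H+i$. Each post and each pendant turns back at its
tip and returns to its leaf. There are $s+6M-5$ lines. All passages through a
given station have a port in common, so no crossing is allowed inside a station.

If the sequences have a solution, take the drawing of Lemma~\ref{lem:complete}
with all crossings close to half-integer levels. Draw the return trip of each
post and pendant next to its outward trip. The extensions to the leaves need no
crossings. This is a layout with $k$ crossings.

Conversely, consider a layout with at most $k$ crossings. It is a system of
curves in the thickened tree, which is a disk. The ends of any zigzag and any
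divider alternate on the boundary of this disk, so the two cross. There are $k$
such pairs. Hence each of them crosses once, and there are no other crossings.
In particular, the leaves force the prescribed orders at the levels $0$ and $H$.
Delete the return trips of the posts and pendants. Between the levels $0$ and
$H$, we are left with a clean drawing with property~(a). The theorem follows
from Lemmas~\ref{lem:cutting} and~\ref{lem:sound}.
\end{proof}

\section{The \LCM{} Problem}
\label{sec:layer}
The proof of Theorem~\ref{thm:turn} relies on an exact count of the crossings.
In a layered drawing, all low turning points of a zigzag lie on exactly the same
line. This gives property~(b) of Lemma~\ref{lem:sound}, however often the
dividers are crossed. Other crossings can be made expensive by the standard
device of replacing an edge by many parallel paths.

\begin{lemma}
\label{lem:fold}
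Let $z$ be a curve without self-intersections that runs in a vertical strip from
its left to its right side and consists of monotone ascents and descents.
Suppose that its ends and all its local minima lie on one horizontal line, and
that $z$ does not go below this line. Then the successive ascents of $z$ are
ordered from left to right on every level that they all reach.
\end{lemma}
\begin{proof}
Let $v_0,\dots,v_t$ be the points of $z$ on the line, in their order along $z$.
The point $v_0$ is leftmost and $v_t$ is rightmost. If $v_{i+1}$ were to the
left of $v_i$, then $v_0,v_{i+1},v_i,v_t$ would appear on the line in this
order. The subcurves from $v_0$ to $v_i$ and from $v_{i+1}$ to $v_t$ lie in the
closed upper half-plane, so they would meet. Hence the ascents start from left
to right. Being disjoint and monotone, they keep this order.
\end{proof}

\begin{theorem}
\label{thm:layer}
Let $0<\eps<1$ be fixed. Given a layered graph with $n$ vertices and an integer
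$k\ge1$, it is W[1]-hard with respect to $k$, and NP-hard, to distinguish the
following cases:
\begin{itemize}
\item some layered drawing has at most $k$ crossings;
\item every layered drawing has more than $k\,n^{1-\eps}$ crossings.
\end{itemize}
In particular, \LCM{} is W[1]-hard with respect to $k$.
\end{theorem}
\begin{proof}
We turn the curves of Section~\ref{sec:curves} into a layered graph $\Gamma_0$.
Let $T$ be the length of the longest sequence plus two. Level $y$ becomes layer
$yT$, and every curve becomes a path with a vertex wherever it meets a layer.
The box is replaced by four paths.
\begin{itemize}
\item The left and the right \emph{wall} ascend from layer $-1$ to layer $HT+1$.
  The zigzag $z_r$ joins their vertices on layer $rT$.
\item The \emph{floor} joins the lowest vertices of the walls and alternates
  between the layers $-1$ and $0$. Its vertices on layer $0$ are the lower ends
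  of the posts and dividers, in the prescribed order.
\item The \emph{ceiling} joins the highest vertices of the walls and alternates
  between the layers $HT+1$ and $HT$. Its vertices on layer $HT$ are the upper
  ends of the pendants and dividers, in the prescribed order.
\end{itemize}
All edges of the dividers are \df{light}. On the $i$-th descent of $z_r$, the
edge between the layers $rT+i$ and $rT+i+1$ is light as well. All other edges
are \df{heavy}. By the choice of $T$, no two light edges of zigzags join the
same pair of layers.

Let $n_0$ be the largest of $4$, $k$, $|V(\Gamma_0)|$, and $|E(\Gamma_0)|$, and
let $N=n_0^{\lceil3/\eps\rceil}$. To obtain the final graph $\Gamma$, insert a
new layer between any two consecutive layers, subdivide each light edge, and
replace each heavy edge by $2N+1$ paths of length two. The construction takes
polynomial time. The number $n$ of vertices satisfies $N\le n\le Nn_0^2$.
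Therefore $n^\eps\ge n_0^3$ and $k\,n^{1-\eps}\le N$.

Suppose the sequences have a solution. By Lemma~\ref{lem:complete}, we can draw
$\Gamma_0$ with $k$ crossings, all of them between light edges. Straightening
the edges does not add crossings. The paths that replace a heavy edge can be
drawn next to each other. So $\Gamma$ has a drawing with at most $k$ crossings.

Now suppose that $\Gamma$ has a drawing with at most $N$ crossings. At most $2N$
edges are crossed, so each heavy edge has an uncrossed replacement path. Keep
one such path for each heavy edge. This gives a drawing of $\Gamma_0$ with
monotone edges in which only light edges cross. Two light edges of zigzags
cannot cross, since they lie between different layers. Hence every crossing is
between a divider and a zigzag or between two dividers.

The walls are disjoint and span all layers. After a reflection, we may assume
that the left wall is on the left. The floor, the ceiling, and the zigzags join
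the two walls without crossing them, so they lie between the walls. The same
then holds for the posts, pendants, and dividers, which are attached to the
floor or the ceiling. We make the walls vertical by a homeomorphism that
preserves levels. Lemma~\ref{lem:fold}, applied to the floor and, upside down,
to the ceiling, shows that the curves meet the layers $0$ and $HT$ in the
prescribed orders. Between these layers we thus have a clean drawing of the
curve system. By Lemma~\ref{lem:fold}, applied to the zigzags, it has
property~(b). By Lemma~\ref{lem:sound} the sequences have a solution. As
$k=3s(M-1)$, Lemma~\ref{lem:cutting} completes the proof.
\end{proof}

In a \emph{storyline}~\cite{gjlm16}, every character is alive during an interval
of time steps. At each step, the living characters have to be ordered so that
certain disjoint groups, the meetings, are contiguous. A crossing is a pair of
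characters whose order changes between consecutive steps.

\begin{corollary}
Theorem~\ref{thm:layer} also holds for storylines with $n$ characters.
\end{corollary}
\begin{proof}
Turn each layer of $\Gamma$ into a time step, each edge into a character that
lives for two steps, and each vertex into a meeting of its incident edges. A
storyline layout orders the meetings and thus gives a layered drawing. Edges
that cross in this drawing also cross as characters. Conversely, given a layered
drawing, we sort the incoming edges of each meeting by their other endpoints,
and likewise the outgoing edges. Then two characters cross only if the edges do.
So the two optima are equal. The numbers of vertices and edges of $\Gamma$
differ by a factor of at most two, which is absorbed by starting with a smaller
$\eps$.
\end{proof}

\section{The \MLCM{} Problem}
\label{sec:mlcm}
From now on, all lines are simple paths. In a layout with $k$ crossings, at most
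$2k$ lines are crossed. We first show that the other lines can be considered one
at a time. We then show how to find the crossed lines.

\subsection{Simultaneous Insertion of Lines}
Let $D$ be a layout of a set $K\subseteq L$, and direct an edge $e$. At a port
of $e$, \df{gap} $i$ is the position that has exactly $i$ lines of $K$ to its
left. It is a \df{lane} of $e$ if these $i$ lines are the same at both ports. An
additional line has no crossing with $K$ on $e$ exactly if it stays in a lane.

A gap $i$ of $e$ \df{leads to} a gap $x$ of a following edge if a line passing
from $i$ to $x$ obeys the station rule, in both directions of travel, with every
line of $K$. A \df{route} for a line $z\notin K$ is a choice of a lane on each
edge of $z$ such that each lane leads to the next. We call $z$ \df{insertable}
if it has a route. This can be tested by a path search, as in the insertion
algorithm of~\cite{fp13}.

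We order the lanes of all edges that follow $e$ from left to right, first by
edge and then within each edge.

\begin{lemma}
\label{lem:exchange}
Let $i>i'$ be lanes of $e$ that lead to $x$ and $x'$, respectively, where
$x\le x'$. Then $i$ leads to $x'$, and $i'$ leads to $x$.
\end{lemma}
\begin{proof}
Let $v$ be the station at the end of $e$. Suppose that a line of $K$ arrives at
$v$ between $i'$ and $i$ and continues. By the station rule it leaves to the
right of $x'$ and to the left of $x$, which is impossible. Hence $i$ and $i'$
are on the same side of every line of $K_e$ that continues. The conditions
imposed by lines outside $K_e$ do not depend on the lane used on $e$. So $i$ and
$i'$ lead to the same lanes.
\end{proof}

For $K=\emptyset$, the next theorem is the characterization of crossing-free
instances in~\cite{fp13}. It is similar in spirit to the Hanani--Tutte theorem
for approximating maps of graphs~\cite{fk18}, but our proof is direct.

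\begin{theorem}
\label{thm:insert}
Let $D$ be a layout of $K\subseteq L$, and let $Z=L\setminus K$. Suppose that
every line of $Z$ is insertable and that no two lines of $Z$ have an unavoidable
crossing. Then $D$ can be extended, in polynomial time, to a layout of $L$
without any new crossing.
\end{theorem}
\begin{proof}
We \emph{fix} the edges one by one. To fix $e$ means to choose an order of
$Z_e$, to be used at both ports, and a lane for every line of $Z_e$, so that the
lanes are nondecreasing along the order. We maintain two invariants.
\begin{enumerate}[label=(I\arabic*),leftmargin=*]
\item Every line of $Z$ has a route that uses its chosen lanes on the fixed
  edges.
\item On a maximal common subpath of two lines of $Z$, all fixed edges and all
  splits at the ends demand the same order of the two lines.
\end{enumerate}
Both hold at the start. When all edges are fixed, they say that we have the
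desired layout. So let $e$ be an edge that is not yet fixed. We direct $e$ and
all lines of $Z_e$ accordingly; left and right refer to this direction.

\smallskip\noindent\emph{Forced orders.}
The \emph{forward word} of $z\in Z_e$ lists the edges of $z$ after $e$, up to
the terminal or up to and including the first fixed edge. In the second case, we
append the rank of $z$ in the order on that edge. Write $z<_Fz'$ if the two
words differ in some position and, at the first such position, the edge or rank
of $z$ is to the left of that of $z'$. If $z$ and $z'$ are incomparable, one
word is a prefix of the other. We define \emph{backward words} and $<_B$ in the
same way. All statements below also hold with the two directions exchanged.

By (I2), we never have both $z<_Fz'$ and $z'<_Bz$. Moreover, (I2) is preserved
if the order chosen on $e$ extends both $<_F$ and $<_B$.

Arrange the forward words in an ordered prefix tree, and associate with each
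word the interval of leaves below it. Then $z<_Fz'$ holds exactly if the
interval of $z$ lies entirely to the left of that of $z'$. Hence $<_F$ is
transitive, and $a<_Fb$ and $c<_Fd$ together imply $a<_Fd$ or $c<_Fb$. It
follows that
\[
  a<_Fb<_Bc<_Fd \quad\text{implies}\quad a<_Fd.
\]
A \emph{chain} is a sequence of lines in which each line is related to the next
by $<_F$ or $<_B$. By deleting inner lines, we can thus shorten every chain to
one step or to two steps of different kinds. In particular, no chain returns to
its first line.

\smallskip\noindent\emph{Available lanes.}
Let $R_F(z)$ be the set of lanes of $e$ from which $z$ can be routed along its
forward word, arriving in its chosen lane if the word ends at a fixed edge.
Define $R_B(z)$ likewise. By (I1), the set $R(z)=R_F(z)\cap R_B(z)$ is nonempty,
and giving $z$ any lane of $R(z)$ preserves (I1). For distinct lines $z$ and $w$
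we have the following.
\begin{enumerate}[label=(R\arabic*),leftmargin=*]
\item If the forward word of $w$ is a prefix of that of $z$, then
  $R_F(z)\subseteq R_F(w)$.
\item If $z<_Fw$, $j\in R_F(z)$, $i\in R_F(w)$, and $j>i$, then $i\in R_F(z)$
  and $j\in R_F(w)$.
\item If $z<_Fw$, $j\in R(z)$, $i\in R(w)\setminus R(z)$, and $j>i$, then the
  backward word of $w$ is a prefix of that of $z$, and $j\in R(w)$.
\end{enumerate}
In (R1), the word of $w$ contains no rank, so $w$ can follow the route of $z$.
For (R2), follow the two forward routes. On $e$, the lane of $z$ is to the right
of that of $w$. On the edges where the lines split, or on their first common
fixed edge, it is not. At the first station where this changes,
Lemma~\ref{lem:exchange} allows us to exchange the initial parts of the routes.
For (R3), note that (R2) gives $i\in R_F(z)$ and $j\in R_F(w)$. Thus
$i\notin R_B(z)$. By the backward versions of (R1) and (R2), the backward word
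of $z$ is not a prefix of that of $w$, and $z<_Bw$ does not hold. As $w<_Bz$ is
excluded too, the backward word of $w$ is a prefix of that of $z$. Now (R1)
gives $j\in R_B(w)$.

\smallskip\noindent\emph{Choosing the lanes.}
We fill the lanes of $e$ from left to right. When we reach lane $i$, every
unassigned line $z$ will have a lane $j\ge i$ in $R(z)$. Call an unassigned line
$u$ \emph{urgent} if $i$ is the last lane in $R(u)$. We assign to lane $i$ all
urgent lines, and all unassigned lines from which a chain of unassigned lines
leads to an urgent line.

We have to show that $i\in R(z)$ for each such line $z$. If not, then $R(z)$
contains a lane $j>i$. By symmetry, the shortened chain from $z$ to an urgent
line $u$ has one of two forms. If it is $z<_Fu$, then (R3) gives $j\in R(u)$, a
contradiction. If it is $z<_Fw<_Bu$, then $i\in R(w)$ by the first case. By
(R3), the backward word of $w$ is a prefix of that of $z$. Hence $w<_Bu$ implies
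$z<_Bu$, and the first case applies again.

In the end, every line $z$ has a lane in $R(z)$, and the lanes are nondecreasing
along $<_F$ and $<_B$. As no chain is closed, we can order the lines within each
lane so that both relations are respected. This fixes $e$ and preserves the
invariants.
\end{proof}

\subsection{Fixed-Parameter Tractability}
\label{sec:fpt}
We call an instance \df{unimodal} if it comes with a function
$\rho\colon V\to\mathbb Z$ that, along each line, first strictly decreases and
then strictly increases. Either phase may be empty. Every instance on a tree is
unimodal, with $\rho$ the distance from a root. So is every instance whose lines
all run from left to right, or all run towards a center and out again.

Let $U$ be the set of lines that take part in an unavoidable crossing. Consider
a set $K$ with $U\subseteq K\subseteq L$ and $|K|\le3k$. A layout of $K$ is
\df{good} if it has at most $k$ crossings and every other line is insertable. By
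Theorem~\ref{thm:insert}, a good layout extends to a solution. To look for one,
we separate the combinatorial type of a layout from the positions of its
crossings.

A \df{track} is a maximal subpath of a line of $K$ along which the set $K_e$ is
constant. The tracks partition the edges used by $K$. Along one line, $K_e$
changes at most $2|K|$ times, so there are $O(k^2)$ tracks. We give each track a
direction. In a unimodal instance, we first cut each track at its minimum of
$\rho$ and then direct the resulting tracks so that $\rho$ increases.

A \df{scheme} specifies, for each track, an initial order of its lines of $K$
and a sequence of \df{swaps} of neighboring lines. We require that there are at
most $k$ swaps in total and that the orders at the ends of the tracks obey the
station rule. A scheme is determined by its list of swaps and by the order of
each pair of lines at one end of their common subpath. Hence there are
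$2^{O(k^2)}$ schemes, and we can enumerate them in $2^{O(k^2)}\cdot\poly$ time.

A \df{placement} of a scheme puts each swap $x$ on an edge $t_x$ of its track,
so that the positions of the swaps of a track are nondecreasing. It defines a
layout of $K$ with at most $k$ crossings. Gap $i$ of an edge is \df{open} if no
swap on that edge exchanges the $i$-th and the $(i+1)$-th line. Open gaps are
lanes. A line \df{fits} the placement if it has a route that consists of open
gaps.

Every layout of $K$ with at most $k$ crossings arises from a placement in which
no pair is swapped twice on one edge. In such a placement every lane is open,
since the first swap across a gap inverts two lines from opposite sides of the
gap, and they stay inverted on that edge. In this case, a line fits exactly if
it is insertable.

\begin{lemma}
\label{lem:clauses}
Fix a scheme and a line $z\notin K$. The condition that $z$ fits is a
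conjunction of clauses, computable in polynomial time. Each clause has at most
one literal for each terminal of $z$. Such a literal states that a certain swap
lies beyond this terminal, on the track on which $z$ ends. If $z$ contains
neither the first nor the last edge of any track, then it always fits.
\end{lemma}
\begin{proof}
If $z$ lies within one track, it fits in gap $0$. Otherwise consider the maximal
subpaths of $z$ that lie in a single track, its \emph{pieces}. Along a piece, a
route keeps its gap number. Which gaps lead to which at the ends of a piece
depends only on the scheme. There are three kinds of pieces.
\begin{itemize}
\item The line $z$ joins or leaves the track at an inner station of the track.
  It then splits from all lines of the track in the same way and has to use an
  outermost gap. Such a gap is always open.
\item The piece is the whole track. Then it contains all swaps of the track, in
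  every placement.
\item The piece runs from an end of the track to a terminal of $z$ at an inner
  station. There are at most two such \emph{end pieces}.
\end{itemize}
On the track of an end piece, number the swaps from the end at which $z$ enters.
The swaps that lie on the piece form an initial segment. Hence whether $z$ fits
depends only on the numbers $\alpha$ and $\beta$ of swaps on its two end pieces,
and increasing them cannot help. For each pair $(\alpha,\beta)$ for which $z$
does not fit, we create the clause ``the $\alpha$-th swap lies beyond the first
terminal, or the $\beta$-th swap lies beyond the second terminal''. A literal is
omitted if its number is $0$ or its end piece does not exist. Thus a clause may
be empty.

If $z$ contains no first or last edge of a track, then all pieces are of the
first kind. The two ends of a piece never demand different outermost gaps,
because $z\notin U$. So $z$ fits.
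\end{proof}

A set $B\subseteq L\setminus K$ is \df{blocking} if, for every layout of $K$
with at most $k$ crossings, some line of $B$ is not insertable.

\begin{lemma}
\label{lem:block}
In $2^{O(k^2)}\cdot\poly$ time, we can find a good layout of $K$ or a blocking
set of size $O(k^2\mu)$. In a unimodal instance, we can find a good layout or a
blocking set of size $2^{O(k^2)}$ in the same time.
\end{lemma}
\begin{proof}
We try all schemes. For each swap $x$ and each station on its track, introduce a
Boolean variable that says whether $t_x$ comes after this station. The
consistency of these variables, the order of the swaps, and the clauses of
Lemma~\ref{lem:clauses} form a 2SAT formula. If it is satisfiable for some
scheme, we get a good layout. Otherwise $L\setminus K$ is blocking. By the last
statement of Lemma~\ref{lem:clauses}, it suffices to keep the $O(k^2\mu)$ lines
that contain the first or the last edge of a track.

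Now let the instance be unimodal, and fix a scheme. We find either a placement
that all lines fit, or at most $k+1$ lines that do not all fit any placement.
This suffices: if no scheme gives a placement, the union of these sets over all
schemes is blocking.

Call a literal \emph{late} if it is a lower bound on some $t_x$, and
\emph{early} if it is an upper bound. Suppose that a clause of $z$ has an early
literal on a swap $x$. Then $z$ runs from a terminal to the last station of the
track of $x$, with increasing $\rho$. By unimodality, $\rho$ increases along all
of $z$. So the other literal, if there is one, is late, and its track ends at a
larger value of $\rho$ than the track of $x$.

We process the tracks by decreasing value of $\rho$ at their last stations, and
the swaps of each track from last to first. When we reach a swap $x$, the other
literal of every clause with an early literal on $x$ has been evaluated. Among
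the clauses in which it is false or absent, take one with the strongest upper
bound on $t_x$, if there is any, and \emph{record} its line. Put $x$ on the last
edge that respects this bound and the position of the next swap of the track.
Such an edge exists, as the first edge of the track satisfies every early
literal.

Let $t$ be the resulting placement, and let $t'$ be any placement that all
recorded lines fit. Then $t'_x\le t_x$ for all $x$. This follows by induction in
the order of processing, since a late literal that is false for $t_y$ is also
false for $t'_y\le t_y$. The placement $t$ satisfies all clauses that have an
early literal. If it satisfies the other clauses too, all lines fit. Otherwise
it violates a clause without early literals, and every such $t'$ violates this
clause as well. The line of this clause and the at most $k$ recorded lines are
the required set.
\end{proof}

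\begin{theorem}
\label{thm:fpt}
\MLCM{} can be solved in $2^{O(k^3)}\cdot\poly$ time on unimodal instances, in
particular on trees. On arbitrary networks it can be solved in
$2^{O(k^2)}\mu^k\cdot\poly$ time.
\end{theorem}
\begin{proof}
If more than $k$ pairs of lines have an unavoidable crossing, we reject. If
$U=\emptyset$, Theorem~\ref{thm:insert} gives a crossing-free layout. Otherwise
$|U|\le2k$, and we start a search with $K=U$. At each node of the search we
apply Lemma~\ref{lem:block}. If it returns a good layout, we extend this layout
by Theorem~\ref{thm:insert} and accept. If it returns a blocking set $B$, we
branch on $K\cup\{z\}$ for all $z\in B$. Along each branch we add at most $k-1$
lines. The running times follow from the bounds on $|B|$.

Suppose there is a layout $D^*$ of $L$ with at most $k$ crossings. We follow a
branch on which, after $j$ additions, $D^*$ has at least $j+1$ crossings among
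the lines of $K$. This holds for $j=0$. If a blocking set $B$ is returned, some
$z\in B$ is not insertable into the restriction of $D^*$ to $K$. So $z$ crosses
a line of $K$ in $D^*$. Then $j+2\le k$, and the branch continues with
$K\cup\{z\}$. Hence the branch can only end with a good layout.
\end{proof}

By~\cite{fp13}, if an instance has no crossing-free layout, then two of its
lines already show this. On trees, the search extends this fact to any number of
crossings.

\begin{corollary}
If a unimodal instance needs more than $k\ge1$ crossings, then so does some
subset of $2^{O(k^3)}$ of its lines.
\end{corollary}
\begin{proof}
If $k+1$ pairs have unavoidable crossings, take their lines. Otherwise take $U$
and all blocking sets found by the search. If these lines had a layout with at
most $k$ crossings, the argument above would lead to a node with a good layout,
and the search would have accepted.
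\end{proof}

\section{Conclusion and Open Problems}
For drawings along prescribed routes, a small number of crossings does not by
itself make the problem tractable. Layered crossing minimization is W[1]-hard
even to approximate within $n^{1-\eps}$, although each fixed number of crossings
can be handled in polynomial time. For metro lines on trees, turnbacks make the
difference: the problem is fixed-parameter tractable without them and W[1]-hard
with them. We leave the following questions.
\begin{enumerate}
\item Is \MLCM{} fixed-parameter tractable in $k$ on all networks? Around a
  cycle, the clauses of Lemma~\ref{lem:clauses} can depend on each other
  cyclically, so our construction of small blocking sets does not apply.
\item Does \MLCM{} on trees have a single-exponential algorithm or a polynomial
  kernel?
\item Is \LCM{} W[1]-hard on trees, and how well can it be approximated there?
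  Our gap relies on parallel paths.
\item Can \LCM{} be solved in time $f(k)\,n^{o(k)}$?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{bkps07}
M.~A. Bekos, M.~Kaufmann, K.~Potika, and A.~Symvonis.
Line crossing minimization on metro maps.
In \emph{Graph Drawing (GD 2007)}. Springer, 2008.

\bibitem{bnuw06}
M.~Benkert, M.~N\"ollenburg, T.~Uno, and A.~Wolff.
Minimizing intra-edge crossings in wiring diagrams and public transportation
maps. In \emph{Graph Drawing (GD 2006)}. Springer, 2007.

\bibitem{ch25}
\'E.~Colin de Verdi\`ere and P.~Hlin\v{e}n\'y.
A unified FPT framework for crossing number problems.
In \emph{European Symposium on Algorithms (ESA)}, 2025. arXiv:2410.00206.

\bibitem{d08}
V.~Dujmovi\'c, M.~R. Fellows, M.~Kitching, G.~Liotta, C.~McCartin,
N.~Nishimura, P.~Ragde, F.~Rosamond, S.~Whitesides, and D.~R. Wood.
On the parameterized complexity of layered graph drawing.
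\emph{Algorithmica}, 52(2):267--292, 2008.

\bibitem{fhrv09}
M.~R. Fellows, D.~Hermelin, F.~Rosamond, and S.~Vialette.
On the parameterized complexity of multiple-interval graph problems.
\emph{Theoret. Comput. Sci.}, 410(1):53--61, 2009.

\bibitem{fp13}
M.~Fink and S.~Pupyrev.
Metro-line crossing minimization: Hardness, approximations, and tractable cases.
In \emph{Graph Drawing (GD 2013)}, pages 328--339. Springer, 2013.
arXiv:1306.2079.

\bibitem{fgisz25}
F.~V. Fomin, P.~A. Golovach, T.~Inamdar, S.~Saurabh, and M.~Zehavi.
Tight parameterized (in)tractability of layered crossing minimization:
Subexponential algorithms and kernelization. arXiv:2510.13335, 2025.

\bibitem{fk18}
R.~Fulek and J.~Kyn\v{c}l.
Hanani--Tutte for approximating maps of graphs.
In \emph{Symposium on Computational Geometry (SoCG)}, 2018.

\bibitem{ft18}
R.~Fulek and C.~D. T\'oth.
Crossing minimization in perturbed drawings.
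In \emph{Graph Drawing and Network Visualization (GD 2018)}. Springer, 2018.
arXiv:1808.07608.

\bibitem{gj83}
M.~R. Garey and D.~S. Johnson.
Crossing number is NP-complete.
\emph{SIAM J. Algebraic Discrete Methods}, 4(3):312--316, 1983.

\bibitem{g04}
M.~Grohe.
Computing crossing numbers in quadratic time.
\emph{J. Comput. System Sci.}, 68(2):285--302, 2004.

\bibitem{gjlm16}
M.~Gronemann, M.~J\"unger, F.~Liers, and F.~Mambelli.
Crossing minimization in storyline visualization.
In \emph{Graph Drawing and Network Visualization (GD 2016)}. Springer, 2016.

\bibitem{hr92}
L.~S. Heath and A.~L. Rosenberg.
Laying out graphs using queues.
\emph{SIAM J. Comput.}, 21(5):927--958, 1992.

\bibitem{jlm98}
M.~J\"unger, S.~Leipert, and P.~Mutzel.
Level planarity testing in linear time.
In \emph{Graph Drawing (GD 1998)}. Springer, 1998.

\bibitem{n09}
M.~N\"ollenburg.
An improved algorithm for the metro-line crossing minimization problem.
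In \emph{Graph Drawing (GD 2009)}. Springer, 2010.

\bibitem{otu13}
Y.~Okamoto, Y.~Tatsu, and Y.~Uno.
Exact and fixed-parameter algorithms for metro-line crossing minimization
problems. arXiv:1306.3538, 2013.

\bibitem{pnbh11}
S.~Pupyrev, L.~Nachmanson, S.~Bereg, and A.~E. Holroyd.
Edge routing with ordered bundles.
In \emph{Graph Drawing (GD 2011)}. Springer, 2012.

\bibitem{stt81}
K.~Sugiyama, S.~Tagawa, and M.~Toda.
Methods for visual understanding of hierarchical system structures.
\emph{IEEE Trans. Syst. Man Cybern.}, 11(2):109--125, 1981.

\end{thebibliography}

\end{document}
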